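\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools,bm,shuffle}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainone}{Main Theorem (i)}
\newtheorem*{maintwo}{Main Theorem (ii)}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ha}{\mathfrak{H}}
\newcommand{\hha}{\widehat{\mathfrak{H}}}
\newcommand{\mes}{\mathcal{E}}
\newcommand{\bmes}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\Ds}{\operatorname{ds}}
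\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bn}{\bm{\nu}}
\newcommand{\summ}[1]{\sum_{\substack{#1}}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareRobustCommand{\ai}{\genfrac{[}{]}{0pt}{}}

\title{Derivatives of Multiple Eisenstein Series via Finite Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Bachmann, Kanno and Maesaka which expresses the derivative of a multiple Eisenstein series through the Drop1 operator. We prove both its formal and its analytic version. The analytic version is read off from the defining lattice sums by partial fractions, so that no regularized or bi-multiple Eisenstein series have to be constructed. As consequences, we recover their family of linear relations and their $\sltwo$-structure on the quotient by these relations and their derivatives.
\end{abstract}

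\maketitle

\section{Introduction}

The aim of this paper is to give an elementary proof of the derivative formula for multiple Eisenstein series, due to Bachmann, Kanno and Maesaka \cite[Main Theorem D]{BKM}. We write their operator $\theta$ in closed form (Proposition \ref{prop:closed}) and evaluate this closed form directly, both in the formal algebra (Lemma \ref{lem:formal}) and on truncated lattice sums (Proposition \ref{prop:lattice}). All three steps rest on one identity for finite nested sums (Lemma \ref{lem:key}). Main Theorems B and E of \cite{BKM} then follow quickly (Corollaries \ref{cor:R} and \ref{cor:sl2}).

\subsection{Multiple Eisenstein series}

Put $z_k=x^{k-1}y\in\QQ\langle x,y\rangle$, and let $\ha^1=\QQ\langle z_k\mid k\ge1\rangle$ and $\ha^{\ge2}=\QQ\langle z_k\mid k\ge2\rangle$. The words of $\ha^1$ which do not begin with $z_1$ span a subspace $\ha^0$. We write $\shuffle$ for the shuffle product in the letters $x,y$. The harmonic product $\ast$ has the empty word $1$ as its unit and satisfies
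\begin{equation}\label{eq:harmonic}
z_ku\ast z_lv=z_k(u\ast z_lv)+z_l(z_ku\ast v)+z_{k+l}(u\ast v).
\end{equation}
The difference of the two products is denoted by $\Ds(u,v)\coloneqq u\ast v-u\shuffle v$.

Let $\tau$ lie in the upper half-plane $\HH$. For $\lambda=m\tau+n\in\ZZ\tau+\ZZ$ we put $m(\lambda)=m$ and $n(\lambda)=n$, and we let $\succ$ be the lexicographic order with respect to $(m,n)$. Set
\[
P_M\coloneqq\{\lambda\succ0\mid m(\lambda)<M\},\qquad P_{M,N}\coloneqq\{\lambda\in P_M\mid |n(\lambda)|<N\}.
\]
The \emph{multiple Eisenstein series}, which go back to Gangl, Kaneko and Zagier \cite{GKZ}, are the values of the linear map $G:\ha^{\ge2}\to\mathcal{O}(\HH)$ given by $G(1)=1$ and
\begin{equation}\label{eq:defG}
G(z_{k_1}\cdots z_{k_r})\coloneqq\lim_{M\to\infty}\lim_{N\to\infty}\summ{\lambda_1\succ\cdots\succ\lambda_r\\ \lambda_i\in P_{M,N}}\frac{1}{\lambda_1^{k_1}\cdots\lambda_r^{k_r}}.
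\end{equation}
This map is a homomorphism for $\ast$, and its image is denoted by $\mes$.

\subsection{Formal multiple Eisenstein series}

Let $\hha^1$ be the free associative $\QQ$-algebra on the letters $\ai{k}{d}$ with $k\ge1$ and $d\ge0$. It contains $\ha^1$ via $z_k=\ai{k}{0}$. The rule \eqref{eq:harmonic} extends to $\hha^1$, where $\ai{k}{d}$ and $\ai{k'}{d'}$ now merge into $\ai{k+k'}{d+d'}$. For $\bm X=(X_1,\dots,X_r)$ and $\bm Y=(Y_1,\dots,Y_r)$, put
\[
A(\bm X;\bm Y)\coloneqq\summ{k_1,\dots,k_r\ge1\\ d_1,\dots,d_r\ge0}\ai{k_1,\dots,k_r}{d_1,\dots,d_r}\prod_{i=1}^rX_i^{k_i-1}\frac{Y_i^{d_i}}{d_i!},
\]
where the bracket denotes the word with letters $\ai{k_i}{d_i}$. Let $\I$ be the smallest ideal of $(\hha^1,\ast)$ modulo which the \emph{swap invariance}
\begin{equation}\label{eq:swap}
A(\bm X;\bm Y)\equiv A(\beta_r,\dots,\beta_1;\alpha_r,\dots,\alpha_1),\qquad \alpha_i=X_i-X_{i+1},\quad\beta_i=Y_1+\dots+Y_i,
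\end{equation}
holds coefficientwise for all $r\ge1$, with $X_{r+1}=0$. The quotient $\bmes^f=\hha^1/\I$ is the algebra of \emph{formal multiple Eisenstein series} of Bachmann and van Ittersum \cite{BIM}. We write $\mes^f$ for the image of $\ha^{\ge2}$ in $\bmes^f$.

By \cite[Theorem 4.12]{BIM}, $\bmes^f$ is an \emph{$\sltwo$-algebra}: it carries derivations $W,D,\delta$ with $[W,D]=2D$, $[W,\delta]=-2\delta$ and $[\delta,D]=W$. Here $D$ is induced by the derivation
\[
D\ai{k_1,\dots,k_r}{d_1,\dots,d_r}=\sum_{j=1}^rk_j\ai{k_1,\dots,k_j+1,\dots,k_r}{d_1,\dots,d_j+1,\dots,d_r}
\]
of $(\hha^1,\ast)$. We need the other two only on words $w=z_{k_1}\cdots z_{k_r}\in\ha^{\ge2}$, where they are given by
\begin{equation}\label{eq:Wdelta}
W(w)=(k_1+\dots+k_r)w,\qquad \delta(w)=\begin{cases}-\frac12z_{k_2}\cdots z_{k_r}&k_1=2,\\ 0&\text{otherwise}.\end{cases}
\end{equation}

\subsection{The main theorem}

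Let $\mathcal{D}:\ha^0\to\ha^{\ge2}$ be the Drop1 operator of Hirose, Maesaka, Seki and Watanabe \cite{HMSW}, whose characterization is recalled in Theorem \ref{thm:HMSW}. For $w\in\ha^{\ge2}$, put $\theta(w)\coloneqq-\mathcal{D}(\Ds(w,z_2))$.

\begin{mainthm}[{\cite[Main Theorem D]{BKM}}]
Let $w\in\ha^{\ge2}$.
\begin{enumerate}[(i)]
\item We have $D(w)\equiv\theta(w)\bmod\I$. Consequently, $\mes^f$ is an $\sltwo$-subalgebra of $\bmes^f$.
\item We have
\[
2\pi i\frac{d}{d\tau}G(w)=G(\theta(w)).
\]
Consequently, $2\pi i\frac{d}{d\tau}$ maps $\mes$ to itself.
\end{enumerate}
\end{mainthm}

In \cite{BKM}, part (ii) is deduced from part (i) by constructing a homomorphism $\bmes^f\to\mathcal{O}(\HH)$, the bi-multiple Eisenstein series. That construction uses both regularizations of multiple zeta values and their comparison, Bouillot's regularized multitangent functions and their reduction to depth one \cite{Bo}, and an adaptation of the proof of swap invariance in \cite{BB}. The account in \cite[Section 6.4]{Ba} takes the same route, and \cite{BK} uses the theorem as an input to show that $\mes$ is an $\sltwo$-algebra. We know of no other proof in arbitrary depth.

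The proof below needs none of these tools, and its two parts are independent of each other. Define linear maps $\partial,c:\ha^{\ge2}\to\ha^{\ge2}$ on words by
\begin{equation}\label{eq:c}
\partial(z_{k_1}\cdots z_{k_r})=\sum_{j=1}^rk_jz_{k_1}\cdots z_{k_j+1}\cdots z_{k_r},\qquad \partial(w)=\sum_{uv=w}u\ast c(v).
\end{equation}
Sums over $uv=w$ include the empty factors. The term with $u=1$ is $c(w)$, so the second equation determines $c$ recursively. Note that $c(1)=0$ and that $c(w)$ never has a constant term. We will work with
\begin{equation}\label{eq:Theta}
\Theta(w)\coloneqq2\sum_{uv=w}u\ast\Ds(c(v),z_1)-\Ds(w,z_2)
\end{equation}
and show that $\Theta=\theta$.

The reason for (ii) can now be described in a few lines. On a truncated sum, $\Ds(w,z_k)$ is a boundary term. For the truncation $P_M$, it weights each summand of $G(w)$ by the sum of $\mu^{-k}$ over the top $m(\lambda_1)$ rows of $P_M$. In the limit, each such row contributes $0$ if $k=2$ and $-\pi i$ if $k=1$. The map $c$ turns the resulting factor $-\pi i\,m(\lambda_1)$ into $-\pi i\sum_jk_jm(\lambda_j)/\lambda_j$, which is the factor produced by $\pi i\frac{d}{d\tau}$.

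Several ingredients are known. Obtaining derivatives from partial fractions and conditionally convergent lattice sums is Eisenstein's method in depth one (see \cite{We}). The depth one case of \eqref{eq:Theta} is visible in an example in \cite[Section 4.2]{BKM}. Our proof of (i) is a shortened form of the one in \cite{BKM}: Lemma \ref{lem:key} and Proposition \ref{prop:closed} take the place of the antipode computations in \cite[Theorem 4.7, Lemmas 4.8 and A.3]{BKM}, and Lemma \ref{lem:formal} is known and is reproved here. The main new step is the evaluation on lattice sums in Section \ref{subsec:lattice}.

From \cite{HMSW} we quote only the characterization of $\mathcal{D}$, in order to identify $\Theta$ with $\theta$. The derivative formula with $\Theta$ in place of $\theta$, and hence the stability of $\mes^f$ and $\mes$, does not depend on it (see Appendix \ref{sec:appendix}).

\subsection{Two consequences}

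Following \cite{BKM}, put $\varphi(w)=\Ds(w,z_2)$ and
\[
R(u,v)\coloneqq\varphi(u\ast v)-\varphi(u)\ast v-u\ast\varphi(v).
\]

\begin{cor}[{\cite[Main Theorem B]{BKM}}]\label{cor:R}
If $u,v\in\ha^{\ge2}$, then $R(u,v)\in\ha^{\ge2}$ and $G(R(u,v))=0$.
\end{cor}

Let $\mathsf{DR}_\ast$ be the ideal of $(\ha^{\ge2},\ast)$ generated by all $\theta^n(R(u,v))$ with $n\ge0$ and $u,v\in\ha^{\ge2}$.

\begin{cor}[{\cite[Main Theorem E]{BKM}}]\label{cor:sl2}
The maps $W,\theta,\delta$ make $\ha^{\ge2}/\mathsf{DR}_\ast$ an $\sltwo$-algebra.
\end{cor}

Main Theorems A and C of \cite{BKM} concern the comparison of two regularizations and the bi-multiple Eisenstein series. They are the tools used there to obtain Corollary \ref{cor:R} and part (ii), and we neither use nor reprove them.

\subsection{Organization}

Section \ref{sec:finite} contains the identities for finite sums and the proof of $\Theta=\theta$. The Main Theorem is proved in Section \ref{sec:der}, and the two corollaries in Section \ref{sec:rel}. Appendix \ref{sec:appendix} checks directly that $\Theta$ preserves $\ha^{\ge2}$.

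\section{Finite sums and the Drop1 operator}\label{sec:finite}

\subsection{Nested sums}

For a finite totally ordered set $P$ and maps $a:P\to\CC^\times$ and $h:P\to\CC$, define a linear map $Z=Z_P:\hha^1\to\CC$ by $Z(1)=1$ and
\[
Z\ai{k_1,\dots,k_r}{d_1,\dots,d_r}\coloneqq\summ{p_1>\cdots>p_r\\ p_i\in P}\ \prod_{i=1}^ra(p_i)^{k_i}h(p_i)^{d_i}.
\]
Multiplying out two such sums shows that $Z$ is a homomorphism for $\ast$. These maps \emph{separate} the elements of $\hha^1$. Indeed, if $P$ is large, then distinct words give nonzero polynomials in the values of $a$ and $h$ with no monomial in common.

Let $\rho:\ha^1\to\hha^1$ be the linear map with $\rho(1)=0$ and
\[
\rho(z_{k_1}\cdots z_{k_r})\coloneqq\ai{k_1,k_2,\dots,k_r}{1,0,\dots,0}.
\]
For $w=z_{k_1}\cdots z_{k_r}$, the sum $Z(w)$ does not involve $h$. The sums $Z(\rho(w))$ and $Z(D(w))$ arise from it by inserting, respectively, the factors
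\begin{equation}\label{eq:factors}
h(p_1)\qquad\text{and}\qquad\sum_{j=1}^rk_ja(p_j)h(p_j).
\end{equation}

\begin{lem}\label{lem:key}
For every word $w\in\ha^{\ge2}$, we have $D(w)=\sum_{uv=w}u\ast\rho(c(v))$.
\end{lem}

\begin{proof}
Apply $Z_P$. Both sides become linear in $h$, so we may assume that $h$ is the indicator function of a set $Q=\{p\in P\mid p\le p_0\}$. By \eqref{eq:factors}, we then have $Z_P(\rho(c(v)))=Z_Q(c(v))$. Cutting each sequence $p_1>\dots>p_r$ at the place where it enters $Q$ and using \eqref{eq:c}, we get
\begin{align*}
Z_P(D(w))&=\sum_{u_1t=w}Z_{P\setminus Q}(u_1)Z_Q(\partial(t))\\
&=\sum_{u_1u_2v=w}Z_{P\setminus Q}(u_1)Z_Q(u_2)Z_Q(c(v))=\sum_{uv=w}Z_P(u)Z_Q(c(v)).\qedhere
\end{align*}
\end{proof}

Comparing the lemma with \eqref{eq:Theta} gives the following statement, which we will apply three times.

\begin{cor}\label{cor:key}
Let $F$ be an algebra homomorphism defined on a subalgebra of $(\hha^1,\ast)$ containing $\ha^{\ge2}$. Suppose that, for all $v\in\ha^{\ge2}$, it is defined on $\rho(v)$, $\Ds(v,z_1)$ and $\Ds(v,z_2)$, and that $F(\Ds(v,z_1))=F(\rho(v))$. Then
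\[
F(\Theta(w))=2F(D(w))-F(\Ds(w,z_2))\qquad(w\in\ha^{\ge2}).
\]
\end{cor}

\subsection{Partial fractions}

In this subsection, $\Lambda$ is one of the ordered groups $\ZZ$ and $\ZZ\tau+\ZZ$. A \emph{chain} is a tuple $\bl=(\lambda_1,\dots,\lambda_r)$ in $\Lambda$ with $\lambda_1\succ\dots\succ\lambda_r\succ0$. We set $\lambda_{r+1}=0$, and for $w=z_{k_1}\cdots z_{k_r}$ we write $\bl^{-w}=\lambda_1^{-k_1}\cdots\lambda_r^{-k_r}$.

A chain is determined by its gaps $\lambda_i-\lambda_{i+1}$, which are arbitrary positive elements. Inserting a new gap $\mu\succ0$ in position $j\in\{1,\dots,r+1\}$ therefore gives a bijection
\[
T_j:(\bl,\mu)\longmapsto(\lambda_1+\mu,\dots,\lambda_j+\mu,\lambda_j,\dots,\lambda_r)
\]
onto the chains of length $r+1$. Let $S_j(w,k)$ be the multiset of those terms of $w\shuffle z_k$ in which the letter $y$ of $z_k$ has become the $j$-th $y$. The next lemma is the well-known partial fraction form of the shuffle product (cf.\ \cite{GX}).

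\begin{lem}\label{lem:pf}
For a word $w=z_{k_1}\cdots z_{k_r}$, a chain $\bl$ of length $r$, $\mu\succ0$ and $k\ge1$, we have
\[
\bl^{-w}\mu^{-k}=\sum_{j=1}^{r+1}\ \sum_{s\in S_j(w,k)}T_j(\bl,\mu)^{-s}.
\]
\end{lem}

\begin{proof}
Consider words $s$ in $x,y$ which end in $y$ and in which each $y$ is labelled by a positive element of $\Lambda$. Let $|s|$ be the sum of the labels, and let $s'$ be $s$ without its first letter. Define $f(1)=1$ and $f(s)=f(s')/|s|$. By induction on the total length,
\[
f(s\shuffle t)=\frac{f(s'\shuffle t)+f(s\shuffle t')}{|s|+|t|}=\frac{f(s')f(t)+f(s)f(t')}{|s|+|t|}=f(s)f(t).
\]
Now take $s=w$, labelled by the gaps of $\bl$, and $t=z_k$, labelled by $\mu$.
\end{proof}

\subsection{Drop1 operator}

For a word $w\in\ha^1$ and $N\ge1$, let $\zeta_N(w)$ be the sum of $\bm n^{-w}$ over the chains $\bm n$ in $\ZZ$ with $n_1<N$, and put $\zeta_N(1)=1$. A modification $\zeta_N^\diamondsuit:\ha^0\to\QQ$ is introduced in \cite[Definition 2.3]{HMSW}, where words are written in the opposite order. We only meet it on words with at most one $z_1$. On $\ha^{\ge2}$ it equals $\zeta_N$. If $s$ arises from a word $v=z_{l_1}\cdots z_{l_r}\in\ha^{\ge2}$ by inserting $z_1$ after $z_{l_i}$, the definition reads
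\begin{equation}\label{eq:diamond}
\zeta_N^\diamondsuit(s)=\zeta_N(s)+\sum_{N>n_1>\cdots>n_r>0}\bm n^{-v}\sum_{n_i\ge n>n_{i+1}}\frac{1}{N-n}.
\end{equation}
The operator $\mathcal{D}$ is characterized as follows.

\begin{thm}[{\cite[Lemma 2.1 and Theorem 2.5]{HMSW}}]\label{thm:HMSW}
The map $s\mapsto(\zeta_N(s))_{N\ge1}$ is injective on $\ha^1$. For $s\in\ha^0$ and $N\ge1$, we have $\zeta_N(\mathcal{D}(s))=\zeta_N^\diamondsuit(s)$.
\end{thm}

\begin{prop}\label{prop:closed}
For $w\in\ha^{\ge2}$, we have $\theta(w)=\Theta(w)$.
\end{prop}

\begin{proof}
Let $w=z_{k_1}\cdots z_{k_r}$. A term of $w\shuffle xy$ contains $z_1$ exactly when the new $y$ stands next to an old one, say the $i$-th. There are two sides to choose from. The new $x$ then occupies one of the $k_j$ positions in a block $x^{k_j-1}$ with $j\le i$. Hence
\begin{equation}\label{eq:J}
\Ds(w,z_2)+2J(w)\in\ha^{\ge2},\qquad J(w)\coloneqq\sum_{1\le j\le i\le r}k_j\,z_{k_1}\cdots z_{k_j+1}\cdots z_{k_i}z_1z_{k_{i+1}}\cdots z_{k_r}.
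\end{equation}
Let $Z$ be the nested sum for $P=\{1,\dots,N-1\}$, $a(n)=1/n$ and $h(n)=\sum_{\mu=N-n}^{N-1}1/\mu$. It agrees with $\zeta_N$ on $\ha^1$. Apply \eqref{eq:diamond} to the terms of $J(w)$. For fixed $j$, the innermost sums for $i=j,\dots,r$ add up to $h(n_j)$. Thus $(\zeta_N^\diamondsuit-\zeta_N)(J(w))=Z(D(w))$ by \eqref{eq:factors}, and Theorem \ref{thm:HMSW} gives
\begin{equation}\label{eq:thetaN}
\zeta_N(\theta(w))=-\zeta_N^\diamondsuit(\Ds(w,z_2))=2Z(D(w))-Z(\Ds(w,z_2)).
\end{equation}

Next, let $v\in\ha^{\ge2}$ be a nonempty word. By Lemma \ref{lem:pf}, $\zeta_N(v\shuffle z_1)$ is the sum of $\bm n^{-v}\mu^{-1}$ over $n_1+\mu<N$. The value $\zeta_N(v\ast z_1)=\zeta_N(v)\zeta_N(z_1)$ is the same sum over $n_1,\mu<N$. Their difference is $Z(\Ds(v,z_1))=Z(\rho(v))$. By Corollary \ref{cor:key}, the right-hand side of \eqref{eq:thetaN} is therefore $\zeta_N(\Theta(w))$. Since $N$ is arbitrary, the claim follows.
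\end{proof}

\begin{ex}
We have $c(z_k)=kz_{k+1}$ and $c(z_kz_l)=kz_{k+1}z_l-lz_{l+1}z_k-lz_{k+l+1}$. Hence
\begin{align*}
\theta(z_2)&=4\Ds(z_3,z_1)-\Ds(z_2,z_2)=3z_4-4z_2z_2,\\
\theta(z_2z_2)&=4z_2\ast\Ds(z_3,z_1)-4\Ds(z_5,z_1)-\Ds(z_2z_2,z_2)=3z_4z_2+3z_2z_4-12z_2z_2z_2,
\end{align*}
in agreement with the examples in \cite[Section 4.2]{BKM}.
\end{ex}

\section{Proof of the derivative formula}\label{sec:der}

In this section, we compute $\Ds(w,z_1)$ and $\Ds(w,z_2)$, first in $\bmes^f$ and then on lattice sums. In each case Corollary \ref{cor:key} finishes the proof.

\subsection{Formal multiple Eisenstein series}

The first congruence below is contained in \cite[Lemma 3.8]{BKM}, and the second is due to \cite{BIM}. They are two coefficients of the same identity.

\begin{lem}\label{lem:formal}
For $w\in\ha^1$, we have $\Ds(w,z_1)\equiv\rho(w)$ and $\Ds(w,z_2)\equiv D(w)$ modulo $\I$.
\end{lem}

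\begin{proof}
Write $B(\bm\alpha;\bm\beta)$ for the right-hand side of \eqref{eq:swap}. The series $B(\bm\alpha;\bm 0)$ involves only the letters $\ai{1}{d}$, and two such letters merge into $\ai{2}{d+d'}$. Therefore
\begin{align*}
B(\bm\alpha;\bm 0)\ast B(t;0)&=\sum_{j=1}^{r+1}B(\alpha_1,\dots,\alpha_{j-1},t,\alpha_j,\dots,\alpha_r;\bm 0)\\
&\quad+\sum_{j=1}^r\partial_{\beta_j}B(\alpha_1,\dots,\alpha_j+t,\dots,\alpha_r;\bm\beta)\Big|_{\bm\beta=\bm 0}.
\end{align*}
We apply \eqref{eq:swap} to every term. Since $\partial_{\beta_j}=\partial_{Y_j}-\partial_{Y_{j+1}}$, with $\partial_{Y_{r+1}}=0$, this gives
\begin{align*}
A(\bm X;\bm 0)\ast A(t;0)&\equiv\sum_{j=1}^{r+1}A(X_1+t,\dots,X_j+t,X_j,\dots,X_r;\bm 0)\\
&\quad+\sum_{j=1}^r(\partial_{Y_j}-\partial_{Y_{j+1}})A(X_1+t,\dots,X_j+t,X_{j+1},\dots,X_r;\bm Y)\Big|_{\bm Y=\bm 0}.
\end{align*}
The first sum is $A(\bm X;\bm 0)\shuffle A(t;0)$. To see this, write $A(\bm X;\bm 0)=\frac1{1-X_1x}y\cdots\frac1{1-X_rx}y$, sort the shuffles by the position of the new $y$, and use $\frac1{1-Xx}\shuffle\frac1{1-tx}=\frac1{1-(X+t)x}$.

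In the second sum, the coefficients of $t^0$ and $t^1$ telescope to $\partial_{Y_1}A$ and $\sum_j\partial_{X_j}\partial_{Y_j}A$, taken at $\bm Y=\bm 0$. These are the generating series of $\rho(w)$ and $D(w)$.
\end{proof}

\begin{mainone}
For $w\in\ha^{\ge2}$, we have $D(w)\equiv\theta(w)\bmod\I$, and $\mes^f$ is an $\sltwo$-subalgebra of $\bmes^f$.
\end{mainone}

\begin{proof}
By Lemma \ref{lem:formal}, Corollary \ref{cor:key} applies to the projection $\hha^1\to\bmes^f$ and gives
\[
\Theta(w)\equiv2D(w)-D(w)=D(w).
\]
By Proposition \ref{prop:closed}, $\Theta(w)=\theta(w)\in\ha^{\ge2}$. So $D$ preserves the subalgebra $\mes^f$, and $W$ and $\delta$ preserve it by \eqref{eq:Wdelta}.
\end{proof}

\subsection{Truncated lattice sums}\label{subsec:lattice}

Let $Z_{M,N}$ be the nested sum for
\[
P=P_{M,N},\qquad a(\lambda)=1/\lambda,\qquad h(\lambda)=-\pi i\,m(\lambda).
\]
Put $\hG(s)\coloneqq\lim_{M\to\infty}\lim_{N\to\infty}Z_{M,N}(s)$ for those $s\in\hha^1$ for which these limits exist. Such $s$ form a subalgebra, on which $\hG$ is a homomorphism extending $G$.

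For a nonempty word $w\in\ha^{\ge2}$ and $m\ge0$, let $g_m(w)$ be the sum of $\bl^{-w}$ over all chains in $\ZZ\tau+\ZZ$ with $m(\lambda_1)=m$. For fixed $M$ we have
\begin{equation}\label{eq:size}
|\lambda|^{-1}\ll(1+|n(\lambda)|)^{-1}\qquad(\lambda\in P_M),
\end{equation}
locally uniformly in $\tau$. So $g_m(w)$ converges absolutely and locally uniformly.

\begin{lem}\label{lem:decay}
For a nonempty word $w\in\ha^{\ge2}$, we have $g_m(w)=O(e^{-2\pi m\Im\tau})$ locally uniformly in $\tau$, and
\[
\hG(\rho(w))=-\pi i\sum_{m\ge1}m\,g_m(w),\qquad \hG(D(w))=\pi i\frac{d}{d\tau}G(w).
\]
\end{lem}

\begin{proof}
For a nonempty word $u=z_{l_1}\cdots z_{l_p}\in\ha^{\ge2}$, consider the absolutely convergent sum
\[
\Psi_u(z)=\summ{n_1>\dots>n_p\\ n_i\in\ZZ}\frac1{(z+n_1)^{l_1}\cdots(z+n_p)^{l_p}}\qquad(z\in\HH).
\]
It is holomorphic and $1$-periodic, and it tends to $0$ as $\Im z\to\infty$. Hence it is a power series in $e^{2\pi iz}$ without constant term. Splitting off the entries of a chain in row $m\ge1$ gives
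\[
g_m(w)=\Psi_w(m\tau)+\summ{uv=w\\ u,v\ne1}\Psi_u(m\tau)\sum_{m'<m}g_{m'}(v),
\]
and the estimate follows by induction on the length of $w$.

The formula for $\hG(\rho(w))$ now follows from \eqref{eq:factors}. By \eqref{eq:factors} we also have $Z_{M,N}(D(w))=\pi i\frac{d}{d\tau}Z_{M,N}(w)$. Both limits in \eqref{eq:defG} are locally uniform, so they commute with $\frac{d}{d\tau}$.
\end{proof}

The second identity of the next proposition is an analogue, for $\hG$, of a case of the restricted double shuffle relations of Bachmann and Tasaka \cite{BT}.

\begin{prop}\label{prop:lattice}
For $w\in\ha^{\ge2}$, the following limits exist and satisfy
\[
\hG(\Ds(w,z_1))=\hG(\rho(w)),\qquad\hG(\Ds(w,z_2))=0.
\]
\end{prop}

\begin{proof}
We may assume $w=z_{k_1}\cdots z_{k_r}$ with $r\ge1$. Fix $\tau$, $M$ and $k\in\{1,2\}$. We first show that
\begin{equation}\label{eq:window}
Z_{M,N}(w\shuffle z_k)=\summ{\bl,\,\mu\text{ in }P_{M,N}\\ m(\lambda_1+\mu)<M}\bl^{-w}\mu^{-k}+o(1)\qquad(N\to\infty),
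\end{equation}
where $\bl$ runs over chains. For a tuple of lattice points, let $\|\cdot\|$ be the maximum of $|n(\cdot)|$ over its entries. By Lemma \ref{lem:pf}, both sums in \eqref{eq:window} are sums of $\bn^{-s}$ over $j$, over $s\in S_j(w,k)$ and over chains $\bn$ of length $r+1$ in $P_M$. The left one is cut off by $\|\bn\|<N$, and the right one by $\|T_j^{-1}(\bn)\|<N$.

Fix $j$ and $s=z_{l_1}\cdots z_{l_{r+1}}$. Only one $y$ has been inserted into $w\in\ha^{\ge2}$, so there is an index $e$ such that $l_i\ge2$ for all $i\ne e$. Fix the $\nu_i$ with $i\ne e$ for the moment, and put $K=\max_{i\ne e}|n(\nu_i)|$. The entries of $T_j^{-1}(\bn)$ are
\[
\nu_i-\nu_j+\nu_{j+1}\quad(i<j),\qquad \nu_i\quad(i>j),\qquad \nu_j-\nu_{j+1},
\]
where $\nu_{r+2}=0$. The coefficients of $\nu_e$ in these entries lie in $\{0,\pm1\}$ and are not all zero. Hence $\|\bn\|$ and $\|T_j^{-1}(\bn)\|$ both differ from $|n(\nu_e)|$ by at most $3K$. The two cutoffs can thus disagree only if $\bigl||n(\nu_e)|-N\bigr|\le3K$. By \eqref{eq:size}, the sum of $|\bn^{-s}|$ over these $\nu_e\in P_M$ is
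\[
\ll\ \prod_{i\ne e}\frac1{(1+|n(\nu_i)|)^2}\summ{n\ge0\\ |n-N|\le3K}\frac1{1+n}.
\]
The last sum tends to $0$ as $N\to\infty$, and it is at most $1+\log(6K+1)$ for every $N$. With this bound inserted, the expression is summable over all $\nu_i\in P_M$ with $i\ne e$. Dominated convergence proves \eqref{eq:window}.

Now subtract \eqref{eq:window} from $Z_{M,N}(w\ast z_k)=Z_{M,N}(w)Z_{M,N}(z_k)$. The pairs $(\bl,\mu)$ which remain are those with $M-m(\lambda_1)\le m(\mu)<M$. In particular, $m(\mu)\ge1$. As $N\to\infty$, the sum of $\mu^{-k}$ over the row $m(\mu)=l\ge1$ tends to $\psi_k(l\tau)$, where $\psi_1(z)=\pi\cot\pi z$ and $\psi_2(z)=\pi^2/\sin^2\pi z$. Thus
\[
\lim_{N\to\infty}Z_{M,N}(\Ds(w,z_k))=\sum_{m=1}^{M-1}g_m(w)\sum_{l=M-m}^{M-1}\psi_k(l\tau).
\]
We have $\psi_1(l\tau)\to-\pi i$ and $\psi_2(l\tau)\to0$ as $l\to\infty$. So the inner sum is $O(m)$ uniformly in $M$, and as $M\to\infty$ it tends to $-\pi i\,m$ for $k=1$ and to $0$ for $k=2$. The claim follows from Lemma \ref{lem:decay} and dominated convergence.
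\end{proof}

\begin{maintwo}
For $w\in\ha^{\ge2}$, we have $2\pi i\frac{d}{d\tau}G(w)=G(\theta(w))$.
\end{maintwo}

\begin{proof}
By Proposition \ref{prop:lattice}, Corollary \ref{cor:key} applies to $\hG$. Together with Lemma \ref{lem:decay}, it gives
\[
\hG(\Theta(w))=2\hG(D(w))-\hG(\Ds(w,z_2))=2\pi i\frac{d}{d\tau}G(w).
\]
Since $\Theta(w)=\theta(w)\in\ha^{\ge2}$ by Proposition \ref{prop:closed}, the left-hand side is $G(\theta(w))$.
\end{proof}

\section{Relations and the \texorpdfstring{$\sltwo$}{sl2}-algebra structure}\label{sec:rel}

In this section, we deduce the two corollaries stated in the introduction.

\subsection{Linear relations}

\begin{proof}[Proof of Corollary \ref{cor:R}]
Equation \eqref{eq:thetaN} says that $\zeta_N\circ(\theta+\varphi)=2Z\circ D$ on $\ha^{\ge2}$. Here $D$ is a derivation, and $Z$ is a homomorphism extending $\zeta_N$. By the injectivity in Theorem \ref{thm:HMSW}, the map $\theta+\varphi:\ha^{\ge2}\to\ha^1$ therefore obeys the Leibniz rule. This is the identity
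\begin{equation}\label{eq:R}
R(u,v)=\theta(u)\ast v+u\ast\theta(v)-\theta(u\ast v),
\end{equation}
which is also noted in \cite[Section 4.2]{BKM}. Its right-hand side lies in $\ha^{\ge2}$. It is killed by $G$ because of Main Theorem (ii) and the product rule for $\frac{d}{d\tau}$.
\end{proof}

\subsection{The commutator relation}

The following is \cite[Lemma 5.1]{BKM}, where it is derived from the recursion for $\mathcal{D}$. We obtain it from \eqref{eq:Theta}.

\begin{lem}\label{lem:comm}
On $\ha^{\ge2}$, we have $[\delta,\theta]=W$.
\end{lem}

\begin{proof}
Let $L:\ha^1\to\ha^1$ delete an initial $z_2$ and kill all words not beginning with $z_2$. Then $L=-2\delta$ on $\ha^{\ge2}$. By \eqref{eq:harmonic}, we have $L(u\ast s)=L(u)\ast s+u\ast L(s)$ for $u\in\ha^{\ge2}$ and $s\in\ha^1$. Hence, if $f:\ha^{\ge2}\to\ha^1$ is linear and $E(w)=\sum_{uv=w}u\ast f(v)$, then
\begin{equation}\label{eq:LE}
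[L,E](w)=\sum_{uv=w}u\ast L(f(v)).
\end{equation}
For $f=c$ we have $E=\partial$, which commutes with $L$ on $\ha^{\ge2}$. So $L\circ c=0$, by induction on the length.

For a nonempty word $v\in\ha^{\ge2}$ write $v=xv'$, and extend $v\mapsto v'$ linearly. Looking at the first two letters of a shuffle gives $L(v\shuffle z_1)=L(v)\shuffle z_1+v'$ and $L(v\shuffle z_2)=L(v)\shuffle z_2+v$. Therefore
\[
L(\Ds(v,z_1))=\Ds(L(v),z_1)-v',\qquad L(\Ds(v,z_2))=\Ds(L(v),z_2).
\]
Proposition \ref{prop:closed} and \eqref{eq:LE} now yield $[\delta,\theta](w)=\sum_{uv=w}u\ast c(v)'$. For any nested sum with $h=1/a$, we have $Z(v')=Z(\rho(v))$ and $Z(D(w))=Z(W(w))$ by \eqref{eq:factors}. Thus Lemma \ref{lem:key} gives $Z([\delta,\theta](w))=Z(W(w))$, and these sums separate the elements of $\ha^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sl2}]
The maps $W$ and $\delta$ are derivations of $(\ha^{\ge2},\ast)$. The commutator relations hold on $\ha^{\ge2}$ by homogeneity and Lemma \ref{lem:comm}. The ideal $\mathsf{DR}_\ast$ is homogeneous, so $W$ preserves it. By \eqref{eq:R}, $\theta$ obeys the Leibniz rule modulo $\mathsf{DR}_\ast$. Since $\theta$ maps generators to generators, it preserves $\mathsf{DR}_\ast$ and induces a derivation of the quotient.

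Finally, applying $\delta$ to \eqref{eq:R} and using Lemma \ref{lem:comm} gives $\delta(R(u,v))=R(\delta(u),v)+R(u,\delta(v))$. From $\delta\theta^{n+1}=\theta\delta\theta^n+W\theta^n$ we get $\delta(\theta^n(R(u,v)))\in\mathsf{DR}_\ast$ by induction on $n$. So $\delta$ preserves $\mathsf{DR}_\ast$ as well.
\end{proof}

\appendix
\section{Complements}\label{sec:appendix}

The identities $\Theta(w)\equiv D(w)$ and $\hG(\Theta(w))=2\pi i\frac{d}{d\tau}G(w)$ of Section \ref{sec:der} were obtained without Theorem \ref{thm:HMSW}. In this appendix, we check that the words containing $z_1$ cancel in \eqref{eq:Theta}, again without that theorem. This is not needed above. It shows that the stability of $\mes^f$ and $\mes$ under the derivative is independent of the theory of the Drop1 operator.

\begin{lem}
For $w\in\ha^{\ge2}$, we have $\Theta(w)\in\ha^{\ge2}$.
\end{lem}

\begin{proof}
Congruences in this proof are taken modulo $\ha^{\ge2}$. For a word $v=z_{l_1}\cdots z_{l_r}\in\ha^{\ge2}$, let $I(v)$ be the sum over $1\le i\le r$ of the words obtained by inserting $z_1$ after $z_{l_i}$. Then $v\ast z_1\equiv z_1v+I(v)$. Counting as for \eqref{eq:J} gives $v\shuffle z_1\equiv z_1v+2I(v)$. Hence $\Ds(v,z_1)\equiv-I(v)$.

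Take any $P$ and $a$, and put $h(p)=\sum_{p'<p}a(p')$. In \eqref{eq:factors}, sort the terms by the position of $p'$ relative to $p_1,\dots,p_r$. This gives
\[
Z(\rho(v))=Z(I(v)+s_v),\qquad Z(D(v))=Z(J(v)+t_v),
\]
where $s_v,t_v\in\ha^{\ge2}$ collect the terms in which $p'$ equals some $p_i$, and do not depend on $P$ or $a$. Since nested sums separate the elements of $\ha^1$, Lemma \ref{lem:key} implies $\sum_{uv=w}u\ast I(c(v))\equiv J(w)$. Together with \eqref{eq:J}, this gives $\Theta(w)\equiv-2J(w)+2J(w)=0$.
\end{proof}

\begin{thebibliography}{HMSW}

\bibitem[Ba]{Ba} H.~Bachmann, \emph{Multiple zeta values}, arXiv:2608.02230.

\bibitem[BB]{BB} H.~Bachmann and A.~Burmester, \emph{Combinatorial multiple Eisenstein series}, Res. Math. Sci. \textbf{10} (2023), Paper No.~35.

\bibitem[BIM]{BIM} H.~Bachmann and J.-W.~van Ittersum, \emph{Formal multiple Eisenstein series and their derivations}, with an appendix by N.~Matthes, Adv. Math. \textbf{487} (2026), Paper No.~110739.

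\bibitem[BK]{BK} H.~Bachmann and H.~Kanno, \emph{The $\sltwo$-algebra structure of multiple Eisenstein series}, arXiv:2609.03777.

\bibitem[BKM]{BKM} H.~Bachmann, H.~Kanno and T.~Maesaka, \emph{Relations and derivatives of multiple Eisenstein series}, arXiv:2602.08176.

\bibitem[BT]{BT} H.~Bachmann and K.~Tasaka, \emph{The double shuffle relations for multiple Eisenstein series}, Nagoya Math. J. \textbf{230} (2018), 180--212.

\bibitem[Bo]{Bo} O.~Bouillot, \emph{The algebra of multitangent functions}, J. Algebra \textbf{410} (2014), 148--238.

\bibitem[GKZ]{GKZ} H.~Gangl, M.~Kaneko and D.~Zagier, \emph{Double zeta values and modular forms}, in: Automorphic forms and zeta functions, World Scientific, 2006, 71--106.

\bibitem[GX]{GX} L.~Guo and B.~Xie, \emph{The shuffle relation of fractions from multiple zeta values}, Ramanujan J. \textbf{25} (2011), 307--317.

\bibitem[HMSW]{HMSW} M.~Hirose, T.~Maesaka, S.~Seki and T.~Watanabe, \emph{The $\ZZ$-module of multiple zeta values is generated by ones for indices without ones}, arXiv:2505.07221.

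\bibitem[We]{We} A.~Weil, \emph{Elliptic functions according to Eisenstein and Kronecker}, Springer, 1976.

\end{thebibliography}

\end{document}
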